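\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Diff}{\textup{Diff}}
\newcommand{\func}[3]{#1:#2\rightarrow#3}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Haar Null Compact Sets in Non-Abelian Polish Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Compact sets are Haar null in infinite-dimensional separable Banach spaces and, more generally, in nonlocally compact Polish groups with a two-sided invariant metric. It has been asked whether this holds in every nonlocally compact Polish group. We prove that it holds in every Polish group which has no complete left-invariant metric. This includes the unitary group of $\ell_2$, the group of measure-preserving transformations, homeomorphism groups of compact manifolds and the isometry group of the Urysohn space. We then describe the locally compact quotients of a group with a Haar positive compact set. The answer turns out to be positive for solvable groups, pro-Lie groups, Banach--Lie groups and diffeomorphism groups as well.
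\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a Polish group. A Borel set $E\subseteq G$ is \emph{Haar null} if some Borel probability measure $\mu$ satisfies $\mu(gEh)=0$ for all $g,h\in G$, and it is \emph{Haar positive} otherwise. The definition is due to J.P.R.\ Christensen \cite{chris} in the Abelian case and to J.\ Mycielski \cite{myc} in general. In a locally compact group it describes the sets of Haar measure zero. Its categorical counterpart was introduced by U.B.\ Darji \cite{darji} and extended to all Polish groups in \cite{drvv}: $E$ is \emph{Haar meagre} if there is a continuous map $f$ from a nonempty compact metric space to $G$ such that $f^{-1}(gEh)$ is meagre for all $g,h\in G$. Both notions are surveyed in \cite{en}.

For closed, convex subsets of a separable Banach space, negligibility is well understood. Building on a theorem of E.\ Matou\v{s}kov\'a \cite{eva2}, D.\ Ravasini proved that such a set is Haar null exactly when it is Haar meagre \cite{rava1}, and exactly when its weak$^*$ closure in the bidual has empty interior \cite{rava2}. The simplest instance is that compact sets are negligible in infinite dimension. This fact does not depend on the linear structure (\cite{chris}, \cite{dough}).

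\begin{theo}
\label{theo:intro}
Let $G$ be a nonlocally compact Polish group with a compatible two-sided invariant metric. Then every compact subset of $G$ is Haar null.
\end{theo}

Without an invariant metric, two-sided translations distort distances, and it has been asked whether Theorem \ref{theo:intro} remains true (see \cite{en}). The same problem for Haar meagre sets, where the conclusion is weaker, is Question 6 in \cite{drvv}. The latter was answered by E.\ Jab\l o\'nska \cite{jab} for Abelian groups, and by M.\ Dole\v{z}al and V.\ Vlas\'ak \cite{dv} for groups with an invariant metric and for the symmetric group $S_\infty$.

Let us call a Polish group \emph{tight} if it contains a Haar positive compact set. The question is whether tight groups are locally compact. Our main result, proved in Section \ref{sec:cli}, is that \emph{every tight group has a complete left-invariant metric}. It answers both questions for most of the classical large groups of transformations. The groups which do have such a metric are studied with the help of a local description of tightness, given in Section \ref{sec:local}. In Section \ref{sec:quot} we show that \emph{a tight group has a closed normal subgroup $N$ with locally compact quotient, such that $N$ has no nontrivial continuous homomorphism into a locally compact Polish group or into a group with a two-sided invariant metric}. Section \ref{sec:lie} deals with Banach--Lie groups and diffeomorphism groups, and Corollary \ref{cor:final} collects the outcome. We do not settle the question for all Polish groups. What is left undecided here is stated at the end of the paper.

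In what follows, $G$ is a Polish group with identity $1$ and a \emph{neighbourhood} is a neighbourhood of $1$. Apart from Haar measures, all measures are Borel probability measures. We fix a compatible left-invariant metric $d$ and write $|x|=d(x,1)$ and $B(r)=\{x:|x|<r\}$. Thus $|x^{-1}|=|x|$, $|xy|\leq|x|+|y|$ and $d(x,y)=|x^{-1}y|$. The right-invariant metric $d'(x,y)=|xy^{-1}|$ is also compatible, and $d+d'$ is complete (\cite{bk}, Section 1.2). The group is \emph{CLI} if $d$ is complete, which does not depend on the choice of $d$. Given a metric $\rho$, a set is \emph{$\epsilon$-separated} if its distinct points are at distance at least $\epsilon$, and $P_\rho(A,\epsilon)$ is the supremum of the cardinalities of the finite $\epsilon$-separated subsets of $A$. We use L\'evy's zero--one law: if an event $\Omega$ is determined by random variables $\xi_1,\xi_2,\dots$, then $\pr(\Omega\mid\xi_1,\dots,\xi_k)$ converges almost surely to the indicator function of $\Omega$.

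\section{Conjugating measures into compact sets}
\label{sec:local}
The next theorem is a two-sided version of the $(\delta,r)$ condition of Matou\v{s}kov\'a \cite{eva1}, which is also a key tool in \cite{rava1}. The new feature is that the conjugating element can be taken close to the identity. The use of infinite products of random elements goes back to \cite{chris} and \cite{myc}, see also \cite{ck}.

\begin{theo}
\label{theo:local}
The following assertions are equivalent.
\begin{enumerate}
\item $G$ is tight.
\item There are a compact set $L$ and a neighbourhood $W$ such that, for every measure $\mu$ with compact support in $W$, there is $u\in G$ with $\mu(u^{-1}Lu)>0$.
\item There is a compact set $L=L^{-1}$ containing $1$ with the following property. For every neighbourhood $V$ there is a neighbourhood $W$ such that, for every measure $\mu$ with compact support in $W$, there is $u\in V$ with $\mu(u^{-1}Lu)>1/2$.
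\end{enumerate}
Moreover, every set $L$ as in (2) or (3) is Haar positive.
\end{theo}
\begin{proof}
(3)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(1). Suppose that $\nu(gLh)=0$ for all $g,h\in G$. Countably many left translates of $W$ cover $G$, so there are $g\in G$ and a compact set $C\subseteq gW$ with $\nu(C)>0$. The measure $\mu(E)=\nu(gE\cap C)/\nu(C)$ has compact support in $W$ and vanishes on every conjugate of $L$, against (2). Hence $L$ is Haar positive.

(1)$\Rightarrow$(3). Let $K$ be a Haar positive compact set. Call $h\in G$ \emph{bad} if there is $r>0$ such that every neighbourhood contains the compact support of a measure $\nu$ with
\[ \nu(gKh')\leq\frac34\quad\text{for all }g\in G\text{ and }h'\in hB(2r). \]
We claim that not every element is bad. Otherwise we can find a sequence of such pairs $(h_k,r_k)$ with the property that each point of $G$ lies in $h_kB(r_k)$ for infinitely many $k$. Choose recursively a measure $\nu_k$ as above for $(h_k,r_k)$, whose compact support $S_k$ is so close to $1$ that
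\[ |x|\leq 2^{-k}\min\{1,r_1,\dots,r_{k-1}\}\quad\text{and}\quad|axa^{-1}|\leq 2^{-k} \]
for all $x\in S_k$ and $a\in S_1\cdots S_{k-1}$. Let $\xi_k\in S_k$ be independent random elements with laws $\nu_k$. The products $X_k=\xi_1\cdots\xi_k$ form a Cauchy sequence for $d+d'$ and thus have a limit $X$. The tail $\beta_k=X_k^{-1}X$ depends only on $\xi_{k+1},\xi_{k+2},\dots$ and satisfies $|\beta_k|<r_k$.

Fix $g,h\in G$ and let $k$ be such that $h\in h_kB(r_k)$. Then $h\beta_k^{-1}\in h_kB(2r_k)$, and $X\in gKh$ if and only if $\xi_k\in X_{k-1}^{-1}gKh\beta_k^{-1}$. By independence,
\[ \pr(X\in gKh\mid\xi_1,\dots,\xi_{k-1})\leq\frac34. \]
This holds for infinitely many $k$, so L\'evy's law gives $\pr(X\in gKh)=0$. Hence $K$ is Haar null, a contradiction, and the claim is proved.

Let $h_0$ be an element which is not bad and put $K_0=Kh_0$ and $L=K_0^{-1}K_0$. Given $V$, choose $r$ with $B(2r)\subseteq V$. There is a neighbourhood $W$ such that every measure $\nu$ with compact support in $W$ satisfies $\nu(gK_0u)>3/4$ for some $g\in G$ and $u\in V$. Apply this to $\nu=(\mu+\delta_1)/2$. We get $1\in gK_0u$ and $\mu(gK_0u)>1/2$. The first fact yields $gK_0u\subseteq(gK_0u)^{-1}gK_0u=u^{-1}Lu$, which concludes the proof.
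\end{proof}

Whenever $G$ is tight, $L$ will denote a set as in (3), and we say that $W$ is \emph{adapted} to $V$ if the two neighbourhoods are related as in (3). Uniform measures show that, for every nonempty finite set $A\subseteq W$, there is then $u\in V$ such that $u^{-1}Lu$ contains more than half of the points of $A$.

\begin{lemma}
\label{lemma:perm}
Let $G$ be tight, let $N$ be a closed normal subgroup and let $\func{\pi}{G}{G/N}$ be the quotient map.
\begin{enumerate}
\item Every open subgroup of $G$ is tight.
\item The set $\pi(L)$ is Haar positive. In particular, $G/N$ is tight.
\item If $G/N$ is locally compact, then $N$ is tight.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $H$ is an open subgroup and $W$ is adapted to $H$, then $L\cap H$ and $W\cap H$ satisfy condition (2) of Theorem \ref{theo:local} in $H$.

(2) Suppose that $\nu$ witnesses that $\pi(L)$ is Haar null, and let $\mu$ be the image of $\nu$ under a Borel section of $\pi$. Then $\mu(gLh)\leq\nu(\pi(g)\pi(L)\pi(h))=0$ for all $g,h\in G$, which is impossible.

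(3) Every compact subset of $G/N$ is the image of a compact subset of $G$ (\cite{bour}, Chapter IX, \S2.10). So there is a compact set $C$ such that $CN$ is a neighbourhood. Let $W$ be adapted to $CN$ and put $L'=N\cap C^{-1}LC$. If $\mu$ has compact support in $W\cap N$, there are $c\in C$ and $n\in N$ with $\mu(n^{-1}c^{-1}Lcn)>1/2$. As $N$ is normal, $\mu(n^{-1}L'n)>1/2$. Condition (2) of Theorem \ref{theo:local} therefore holds in $N$.
\end{proof}

\section{Groups without a complete left-invariant metric}
\label{sec:cli}
If $G$ is not CLI, it contains a sequence which is Cauchy for $d$ and separated for $d'$. Its terms cannot lie in the support of a compactly supported measure, but its increments can. We shall build a measure out of these increments. If a translate of a compact set $K$ had positive measure, then small perturbations of the increments would lie in a single conjugate of $KK^{-1}$. Multiplying them back together would place too many separated points in the powers of $KK^{-1}$. The following observation makes the random products converge.

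\begin{lemma}
\label{lemma:equi}
Let $A_1,\dots,A_k\subseteq G$ be totally bounded for $d$. For every $\epsilon>0$ there is $\eta>0$ such that $|a^{-1}xa|<\epsilon$ whenever $|x|<\eta$ and $a\in A_k\cdots A_1$.
\end{lemma}
\begin{proof}
By induction it suffices to treat $k=1$. Find a finite set $F$ with $A_1\subseteq FB(\epsilon/3)$, and $\eta>0$ such that $|f^{-1}xf|<\epsilon/3$ for $f\in F$ and $|x|<\eta$. If $a=fv$ with $f\in F$ and $|v|<\epsilon/3$, then $|a^{-1}xa|\leq|f^{-1}xf|+2|v|<\epsilon$.
\end{proof}

\begin{theo}
\label{theo:cli}
Let $G$ be a Polish group which is not CLI. Then every compact subset of $G$ is Haar null.
\end{theo}
\begin{proof}
Let $(w_n)_{n=1}^\infty$ be a $d$-Cauchy sequence which does not converge. No subsequence converges, so no subsequence is Cauchy for $d'$. After passing to a subsequence, there is therefore $\delta>0$ such that
\begin{equation}
\label{eq:sep}
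|w_mw_{m'}^{-1}|\geq\delta\quad\text{whenever }m\neq m'.
\end{equation}
Let $K$ be a nonempty compact set and put $R=KK^{-1}$. For each $k\geq1$, fix an integer
\begin{equation}
\label{eq:Nk}
N_k>2P_{d'}(R^k,1/k).
\end{equation}

\emph{Step 1: the measure.} The sets $A_n=\{w_n^{-1}w_m:m\geq n\}$ contain $1$ and are totally bounded for $d$, and $\sup_{x\in A_n}|x|\to0$. Put $n_1=1$. Using Lemma \ref{lemma:equi}, choose recursively $n_{k+1}>n_k+N_k$ so large that every $x\in A_{n_{k+1}}$ satisfies
\begin{align}
|a^{-1}xa|&\leq2^{-k}&&\text{for all }a\in A_{n_k}\cdots A_{n_1},\label{eq:conv}\\
|w_mxw_m^{-1}|&\leq2^{-k}\delta/16&&\text{for all }m\leq n_k.\label{eq:small}
\end{align}
Define
\[ v_k=w_{n_k}^{-1}w_{n_{k+1}},\qquad F_k=\{w_{n_k}^{-1}w_m:n_k<m\leq n_k+N_k\}. \]
Let $\xi_1,\xi_2,\dots$ be independent random elements, where $\xi_k$ equals $1$ with probability $1/3$, equals $v_k$ with probability $1/3$, and is otherwise uniformly distributed on $F_k$. Notice that $\xi_k\in A_{n_k}$. We multiply the new factors on the left, that is, we put $X_0=1$ and $X_k=\xi_k\cdots\xi_1$. By (\ref{eq:conv}), applied with $a=X_k$ and with $a=1$,
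\[ d(X_k,X_{k+1})=|X_k^{-1}\xi_{k+1}X_k|\leq2^{-k},\qquad d'(X_k,X_{k+1})=|\xi_{k+1}|\leq2^{-k} \]
for $k\geq1$. Hence $X=\lim_kX_k$ exists for every outcome. For each $k$ we can write
\[ X=\beta_k\,\xi_{k+1}\,\xi_k\,X_{k-1},\qquad\text{where }\beta_k=\lim_{j\to\infty}\xi_j\cdots\xi_{k+2}. \]
Summing the estimates (\ref{eq:small}) over the factors of $\beta_k$, we get
\begin{equation}
\label{eq:tail}
|w_m\beta_kw_m^{-1}|\leq2^{-k}\delta/16\quad\text{for all }m\leq n_{k+1}.
\end{equation}
We show that the law of $X$ witnesses that $K$ is Haar null. Assume instead that $\pr(X\in gKh)>0$ for some $g,h\in G$.

\emph{Step 2: capturing the increments.} By L\'evy's law there are an outcome and $k_0\geq1$ such that, at this outcome,
\[ \pr(X\in gKh\mid\xi_1,\dots,\xi_{k-1})>\frac{99}{100}\quad\text{for all }k\geq k_0. \]
Fix $k\geq k_0$, let $a$ be the value of $X_{k-1}$ at this outcome and put $p(x)=\pr(\beta_kxa\notin gKh)$. Considering only the case $\xi_{k+1}=1$, we obtain
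\[ \frac19\biggl(p(1)+p(v_k)+\frac1{N_k}\sum_{x\in F_k}p(x)\biggr)<\frac1{100}. \]
By Markov's inequality, the probability that $\beta_kxa\notin gKh$ holds for $x=1$, or for $x=v_k$, or for more than half of the points $x\in F_k$, is less than $18/100$. So $\beta_k$ has a value $b_k$ for which none of this happens. Since $b_kxb_k^{-1}=(b_kxa)(b_ka)^{-1}$, we conclude that
\begin{equation}
\label{eq:capt}
b_kxb_k^{-1}\in gRg^{-1}\quad\text{for }x=v_k\text{ and for at least half of the points }x\in F_k.
\end{equation}

\emph{Step 3: multiplying them back together.} For $k\geq k_0$, let $I_k$ be the set of indices $m$ with $n_k<m\leq n_{k+1}$ such that $x=w_{n_k}^{-1}w_m$ satisfies $b_kxb_k^{-1}\in gRg^{-1}$. By (\ref{eq:capt}), $I_k$ contains $n_{k+1}$ and has at least $N_k/2$ elements. For such $m$ and $x$ we have
\begin{equation}
\label{eq:move}
w_{n_k}\,b_kxb_k^{-1}=e_mw_m,\qquad\text{where }e_m=(w_{n_k}b_kw_{n_k}^{-1})(w_mb_k^{-1}w_m^{-1}),
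\end{equation}
and $|e_m|\leq2^{-k}\delta/8$ by (\ref{eq:tail}). Put $z_{n_{k_0}}=1$ and define recursively $z_m=z_{n_k}e_m$ for $m\in I_k$. Then $|z_m|\leq\delta/8$ for all these indices. Let $c=w_{n_{k_0}}g$. From (\ref{eq:move}) and induction on $k$ it follows that
\[ z_mw_m\in cR^{k-k_0+1}g^{-1}\subseteq cR^kg^{-1}\quad\text{for every }m\in I_k. \]
Write $z_mw_m=cl_mg^{-1}$ with $l_m\in R^k$. For distinct $m,m'\in I_k$, (\ref{eq:sep}) gives
\[ |cl_ml_{m'}^{-1}c^{-1}|=|z_mw_mw_{m'}^{-1}z_{m'}^{-1}|\geq\frac{3\delta}4. \]
Conjugation by $c$ is continuous, so there is $\eta>0$, independent of $k$, such that $d'(l_m,l_{m'})\geq\eta$. Hence $P_{d'}(R^k,\eta)\geq N_k/2$ for all $k\geq k_0$. This contradicts (\ref{eq:Nk}) as soon as $k\geq1/\eta$.
\end{proof}

Closed subgroups of CLI groups are CLI, and neither $S_\infty$ nor the group of increasing homeomorphisms of $[0,1]$ is CLI. Theorem \ref{theo:cli} thus applies to every Polish group containing a closed copy of one of them. Examples are the unitary group of $\ell_2$ with the strong operator topology, the group of measure-preserving transformations of $[0,1]$ with the weak topology, the isometry group of the Urysohn space, and the homeomorphism groups of the Cantor set, of the Hilbert cube and of any compact manifold of positive dimension.

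\section{Locally compact quotients of tight groups}
\label{sec:quot}
The first lemma is the classical argument which shows that a nonlocally compact Polish group carries no Haar measure. We record it in the form that we need.

\begin{lemma}
\label{lemma:disj}
Suppose that $G$ is not locally compact. Let $R$ be a nonempty compact set and let $W$ be a neighbourhood. There are a compact set $D$ and an integer $m$ such that $R$ is covered by $m$ left translates of $D$, whereas $W$ contains arbitrarily many pairwise disjoint left translates of $D$.
\end{lemma}
\begin{proof}
Take a closed neighbourhood $U$ with $UU\subseteq W$ and put $D=R^{-1}R\cap U$. If $r_1,\dots,r_m\in R$ are such that the sets $r_iU$ cover $R$, then so do the sets $r_iD$. No compact set contains $U$, so we can pick recursively $f_j\in U\setminus\bigcup_{i<j}f_iDD^{-1}$. The sets $f_jD$ are pairwise disjoint subsets of $W$.
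\end{proof}

\begin{lemma}
\label{lemma:metric}
Let $G$ be tight and let $\rho$ be a continuous left-invariant metric on $G$, not necessarily compatible. Suppose that there are a neighbourhood $V$ and $C>0$ such that
\[ P_\rho(A,\epsilon)\leq CP_\rho(uAu^{-1},\epsilon) \]
for all finite sets $A$, all $u\in V$ and all $\epsilon\in(0,1)$. Then $G$ is locally compact.
\end{lemma}
\begin{proof}
Suppose not. Let $W$ be adapted to $V$ and apply Lemma \ref{lemma:disj} with $R=L$. Take $M>2Cm$ pairwise disjoint left translates of $D$ in $W$. Being compact, they are at mutual $\rho$-distance at least $\epsilon$ for some $\epsilon\in(0,1)$. Their union then contains an $\epsilon$-separated set of cardinality $MP_\rho(D,\epsilon)$. For some $u\in V$, more than half of this set lies in $u^{-1}Lu$. Hence
\[ \frac M2P_\rho(D,\epsilon)\leq CP_\rho(L,\epsilon)\leq CmP_\rho(D,\epsilon). \]
As $1\leq P_\rho(D,\epsilon)<\infty$, this contradicts the choice of $M$.
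\end{proof}

\begin{lemma}
\label{lemma:inj}
Let $G$ be tight and let $\func{\pi}{G}{Q}$ be a continuous injective homomorphism. If $Q$ has a compatible two-sided invariant metric, or if $Q$ is a locally compact Polish group, then $G$ is locally compact.
\end{lemma}
\begin{proof}
In the first case, apply Lemma \ref{lemma:metric} to the pullback of the metric, with $C=1$.

Next, let $Q$ be a connected Lie group and let $\rho$ be the pullback of a left-invariant Riemannian distance. Put $V=\{u:\|\textup{Ad}\,\pi(u^{-1})\|\leq2\}$. Then $\rho(x,y)\leq2\rho(uxu^{-1},uyu^{-1})$ for $u\in V$. A comparison of volumes gives $C$ such that, for $\epsilon<1$, an $(\epsilon/2)$-separated subset of a ball of radius $\epsilon$ in $Q$ has at most $C$ points. Therefore
\[ P_\rho(A,\epsilon)\leq P_\rho(uAu^{-1},\epsilon/2)\leq CP_\rho(uAu^{-1},\epsilon), \]
and Lemma \ref{lemma:metric} applies again.

Finally, let $Q$ be any locally compact Polish group. By the Gleason--Yamabe theorem \cite{mz}, $Q$ has an open subgroup $Q_0$ with a compact normal subgroup $Q_1$ such that $Q_0/Q_1$ is a connected Lie group. Put $G_i=\pi^{-1}(Q_i)$. By Lemma \ref{lemma:perm}, $G_0$ and $G_0/G_1$ are tight. The latter injects into $Q_0/Q_1$, so it is locally compact. By Lemma \ref{lemma:perm} once more, $G_1$ is tight. It injects into $Q_1$, which has a two-sided invariant metric, so $G_1$ is locally compact too. Local compactness is preserved by extensions, hence the open subgroup $G_0$ is locally compact, and so is $G$.
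\end{proof}

Passing to limits of locally compact quotients requires another idea, because conjugation by small elements of $G$ may change the Haar measure of a quotient by a large factor. We control this factor by applying Theorem \ref{theo:local} to the conjugating element itself.

\begin{lemma}
\label{lemma:mod}
Let $G$ be tight and let $\mathcal{N}$ be a nonempty, downward directed family of closed normal subgroups with trivial intersection. If $G/N$ is locally compact for every $N\in\mathcal{N}$, then $G$ is locally compact.
\end{lemma}
\begin{proof}
Suppose not. Let $V$ be adapted to $G$ and let $W$ be adapted to $V$. Dirac measures show that every element of $V$ is conjugate to an element of $L$. Apply Lemma \ref{lemma:disj} with $R=L^3$, and take $M>2m$ pairwise disjoint translates $f_1D,\dots,f_MD\subseteq W$, with union $E$. The compact set $\bigcup_{i\neq j}(f_iD)^{-1}f_jD$ does not contain $1$, so it is disjoint from some $N\in\mathcal{N}$. Let $\func{\pi}{G}{G/N}$ be the quotient map and let $\lambda$ be a left Haar measure on $G/N$. The sets $\pi(f_iD)$ are pairwise disjoint, whence
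\[ \lambda(\pi(E))=M\lambda(\pi(D)),\qquad0<\lambda(\pi(L^3))\leq m\lambda(\pi(D)). \]
Here the strict inequality comes from Lemma \ref{lemma:perm} (2).

Choose a measure $\mu$ on the compact set $E$ whose image under $\pi$ is the normalised restriction of $\lambda$ to $\pi(E)$. There is $u\in V$ with $\mu(u^{-1}Lu)>1/2$, and $u$ is conjugate to some $l\in L$. The modular function of $G/N$ takes the same value at $\pi(u)$ and at $\pi(l)$. Consequently,
\[ \frac M2\lambda(\pi(D))\leq\lambda(\pi(u^{-1}Lu))=\lambda(\pi(l^{-1}Ll))\leq\lambda(\pi(L^3))\leq m\lambda(\pi(D)), \]
a contradiction.
\end{proof}

\begin{theo}
\label{theo:quot}
Every tight group $G$ has a smallest closed normal subgroup $N$ such that $G/N$ is locally compact. The group $N$ is tight. Every continuous homomorphism from $N$ into a locally compact Polish group, or into a group with a compatible two-sided invariant metric, is trivial.
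\end{theo}
\begin{proof}
Let $\mathcal{N}$ be the family of all closed normal subgroups with locally compact quotient. If $N_1,N_2\in\mathcal{N}$, then $G/(N_1\cap N_2)$ is tight and injects into $G/N_1\times G/N_2$. By Lemma \ref{lemma:inj}, $N_1\cap N_2\in\mathcal{N}$. Put $N=\bigcap\mathcal{N}$. Lemma \ref{lemma:mod}, applied to $G/N$, shows that $N\in\mathcal{N}$, and Lemma \ref{lemma:perm} shows that $N$ is tight.

By what we have just proved, $N$ has in turn a smallest closed normal subgroup $N'$ with locally compact quotient. It is invariant under all topological automorphisms of $N$ and is therefore normal in $G$. Since $N/N'$ and $G/N$ are locally compact, so is $G/N'$. Hence $N'=N$, that is, $N$ has no nontrivial locally compact quotient. If $\pi$ is a homomorphism as in the statement, then $N/\ker\pi$ is tight, so it is locally compact by Lemma \ref{lemma:inj}. Thus $\ker\pi=N$.
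\end{proof}

\section{Banach--Lie groups and groups of diffeomorphisms}
\label{sec:lie}
A conjugation which moves an element into $L$ also moves its $n$-th power into $L^n$. This rules out infinite-dimensional Banach spaces as closed subgroups of a tight group.

\begin{theo}
\label{theo:lie}
Let $G$ be tight and let $H$ be a closed subgroup which is a Banach--Lie group in the induced topology. Then $H$ is finite-dimensional.
\end{theo}
\begin{proof}
Let $U$ be the unit ball of the Lie algebra of $H$, so that $\exp(U)$ is a neighbourhood in $H$. Fix $\epsilon>0$, let $W$ be adapted to $B(\epsilon)$ and choose $n$ with $\exp(n^{-1}U)\subseteq W$. Every point of $\exp(U)$ is the $n$-th power of a point of $W$. Let $A\subseteq W$ be a nonempty finite set such that $d(x^n,y^n)\geq3\epsilon$ for distinct $x,y\in A$. There is $u\in B(\epsilon)$ such that $uxu^{-1}\in L$ for more than half of the points $x\in A$. For these points $ux^nu^{-1}\in L^n$, and
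\[ d(ux^nu^{-1},uy^nu^{-1})=|ux^{-n}y^nu^{-1}|\geq3\epsilon-2|u|\geq\epsilon. \]
It follows that $P_d(\exp(U),3\epsilon)\leq2P_d(L^n,\epsilon)<\infty$. Since $\epsilon$ is arbitrary, $\exp(U)$ is totally bounded for $d$. By Theorem \ref{theo:cli}, $d$ is complete. So $H$ is locally compact, and hence finite-dimensional.
\end{proof}

For diffeomorphism groups we use the following estimate of Kolmogorov and Tikhomirov \cite{kt}. If $M$ is a compact smooth manifold of dimension $n$, $k\geq1$, $U$ is the unit ball of $C^k(M,\R^p)$ and $\rho$ is the uniform metric, then $\log P_\rho(U,\epsilon)\leq C\epsilon^{-n/k}$ for all $\epsilon\in(0,1)$, with $C$ independent of $\epsilon$.

\begin{theo}
\label{theo:diff}
Let $M$ be a compact smooth manifold without boundary, of dimension $n\geq1$, and let $1\leq r\leq\infty$. Then every compact subset of $\Diff^r(M)$ is Haar null.
\end{theo}
\begin{proof}
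Embed $M$ into some $\R^p$ and let $\rho$ be the uniform metric. Suppose that $\Diff^r(M)$ is tight. The diffeomorphisms $u$ whose inverse is $2$-Lipschitz for the Euclidean distance form a neighbourhood $V$, and $\rho(f,g)\leq2\rho(ufu^{-1},ugu^{-1})$ for $u\in V$. If $W$ is adapted to $V$, it follows that
\begin{equation}
\label{eq:ent}
P_\rho(W,\epsilon)\leq2P_\rho(L,\epsilon/2)\quad\text{for every }\epsilon>0.
\end{equation}
There is a finite $k$ with $1\leq k\leq r$ such that $W$ contains every element which is sufficiently $C^k$-close to the identity.

Let $\phi\neq0$ be a smooth function supported in $(0,1)^n$. Put $s=\Lambda t^{1/k}$, where $\Lambda$ is a large constant and $t>0$ is small. In a fixed coordinate cube of $M$, choose disjoint cubes $x_i+(0,s)^n$, whose number is of order $s^{-n}$, and consider the maps
\[ x\longmapsto x+t\sum_i\sigma_i\,\phi\Bigl(\frac{x-x_i}{s}\Bigr)e_1,\qquad\sigma_i\in\{0,1\}, \]
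extended by the identity. Their $C^k$-distance from the identity is $O(t+\Lambda^{-1})$, so they are diffeomorphisms in $W$. Their mutual $\rho$-distances are at least a constant multiple of $t$. Hence there is $c>0$ such that $\log P_\rho(W,\epsilon)\geq c\epsilon^{-n/k}$ for all small $\epsilon$.

On the other hand, $L$ is compact in $C^k(M,\R^p)$. For each $\eta>0$ it is covered by a finite number $m$ of balls of radius $\eta$, so that
\[ \log P_\rho(L,\epsilon/2)\leq\log m+C(2\eta/\epsilon)^{n/k} \]
for small $\epsilon$. Letting $\epsilon\to0$ in (\ref{eq:ent}), we get $c\leq C(2\eta)^{n/k}$ for every $\eta>0$, which is absurd.
\end{proof}

\begin{cor}
\label{cor:final}
Let $G$ be a nonlocally compact Polish group which satisfies one of the following conditions.
\begin{enumerate}
\item $G$ is not CLI.
\item $G$ has a closed subgroup which is an infinite-dimensional Banach space or, more generally, an infinite-dimensional Banach--Lie group.
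\item $G$ is solvable.
\item The continuous homomorphisms from $G$ into locally compact Polish groups and into groups with a compatible two-sided invariant metric separate the points of $G$. This is the case for pro-Lie groups and for groups which carry a continuous two-sided invariant metric.
\item $G=\Diff^r(M)$, with $M$ and $r$ as in Theorem \ref{theo:diff}.
\end{enumerate}
Then every compact subset of $G$ is Haar null and Haar meagre.
\end{cor}
\begin{proof}
In cases (1), (2) and (5), $G$ is not tight by Theorems \ref{theo:cli}, \ref{theo:lie} and \ref{theo:diff}. In the other two cases, suppose that $G$ is tight and let $N$ be as in Theorem \ref{theo:quot}. It is nontrivial, because $G$ is not locally compact. This is incompatible with (4). It is also incompatible with (3), since a nontrivial solvable Polish group has a nontrivial Abelian Polish quotient, and the latter has a two-sided invariant metric. So every compact set $K$ is Haar null.

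Let $\mu$ witness this. By inner regularity we may assume that its support $S$ is compact. For all $g,h\in G$, the set $S\cap gKh$ is closed and $\mu$-null, hence nowhere dense in $S$. The inclusion of $S$ into $G$ shows that $K$ is Haar meagre.
\end{proof}

Theorems \ref{theo:cli}, \ref{theo:quot} and \ref{theo:lie} reduce the general question to a narrow class of groups. A nonlocally compact tight group exists if and only if there is a nontrivial tight group which is CLI, has no closed infinite-dimensional Banach--Lie subgroup, and has no nontrivial continuous homomorphism into a locally compact Polish group or into a group with a two-sided invariant metric. Our arguments do not decide whether such a group exists.

\end{document}
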